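# Persistence of spin-induced chaos in nonlocal gravity and other static black hole spacetimes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We examine analytically whether a deformation of the Schwarzschild geometry can remove the chaos of a spinning test particle. A recent numerical scan in revised Deser–Woodard nonlocal gravity (NLG) found no chaotic non-plunging orbit at deformation $\zeta=0.1$. For the same metric and the full Mathisson–Papapetrou–Dixon equations, we prove that chaotic bound orbits exist near every bound homoclinic geodesic, for every $0\le\zeta\le0.1$ and all sufficiently small nonzero spins. An elementary formula gives the leading separatrix splitting to within 6%. At the angular momentum of that scan, the splitting at $\zeta=0.1$ is between 66% and 75% of its Schwarzschild value. We also prove a general result that uses no field equations or energy conditions. Around any analytic, static, spherical, asymptotically flat, nonextremal black hole with monotone lapse and a single marginally stable circular orbit, the separatrix splits for all but finitely many angular momenta, provided one post-Newtonian coefficient avoids a single value. The proof continues the Melnikov integral to a positive integral over the exterior. For bodies with a spin-induced quadrupole, it gives a criterion for chaos in terms of the pressure anisotropy of the background.

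## I. Introduction

Geodesic motion around a static, spherical black hole is integrable. The small body in an extreme-mass-ratio inspiral also carries spin, and in the test-body limit it obeys the Mathisson–Papapetrou–Dixon (MPD) equations [1]. Chaotic solutions in Schwarzschild spacetime were found numerically at large spin [2], and a Melnikov function for that background was later evaluated numerically [3]. More accurate integrations traced the resonances to terms quadratic in spin and resolved thin chaotic layers at realistic spins [4,5].

Analytic work explains why these layers are thin. To first order in spin, the motion is integrable in every static, spherical spacetime [6]. To second order, it remains integrable for a body with the Kerr quadrupole in Kerr and related Einstein spacetimes, while the known constants fail for other quadrupoles [7,8]. These second-order results do not cover the non-vacuum geometries of modified gravity.

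Such geometries have been studied numerically, one at a time [9,10]. Lin and Zhang [10] considered the black hole of D'Agostino and De Falco [11] in revised Deser–Woodard NLG [12]. Among their non-plunging orbits, the fraction classified as chaotic fell from 37.5% in general relativity (GR) to zero at $\zeta=0.1$. As they stress, this is a finite-time statement about one family of initial data. It leaves open whether this deformation, or any other, actually removes the chaos.

We show that the NLG deformation does not, and we bound how much it weakens the separatrix splitting. We also show that no black hole in a broad class is free of spin-induced chaos. Melnikov's method near black holes goes back to Ref. [13], and its relation to loops in complex time to Ziglin [14] (see also Ref. [15]). The new step is to continue the Melnikov integral from the unstable circular orbits, through the innermost stable circular orbit (ISCO), to stable orbits at infinity. There it can be evaluated for an arbitrary metric.

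Section II introduces the backgrounds and derives the evolution of the aligned spin. Section III relates chaos to a contour integral. Section IV evaluates this integral for general black holes, for NLG, and for bodies with a quadrupole. Section V states the conclusions and their limits.

## II. Spinning particle in a static black hole spacetime

### A. Black hole backgrounds

We set $G=c=M=1$ and consider

$$ds^2=-A\,dt^2+\frac{dr^2}{B}+r^2(d\theta^2+\sin^2\theta\,d\phi^2).\tag{1}$$

With $u=1/r$ and a subscript $u$ denoting a derivative, define

$$\sigma=\sqrt{B/A},\qquad Q=A+\tfrac12uA_u,\qquad \ell_c(u)=-\frac{2uQ}{A_u}.\tag{2}$$

A circular geodesic at $u$ has specific angular momentum $\ell_c^{-1/2}$. We call the background *admissible* if the following conditions hold.

1. $A$ and $\sigma$ are real analytic in $u$ on a closed interval $[0,u_H]$, where $\sigma>0$ and $A_u<0$. Also $\sigma(0)=1$, $A(u_H)=0$, and $A=1-2u+A_2u^2+O(u^3)$.
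2. $\ell_c$ has exactly one critical point $u_*$ in $[0,u_H]$, and it is nondegenerate.
3. $A_2\ne3$.

Condition 1 describes an asymptotically flat, nonextremal black hole with attractive gravity. Condition 2 says that the ISCO, at $u_*$, is the only marginally stable orbit. The metric need not be close to Schwarzschild, and $\sigma$ is otherwise arbitrary.

The NLG solutions of Ref. [11] have $A=1-2u-\zeta u^n$. The member used in Ref. [10] has $n=2$:

$$A=1-2u-\zeta u^2,\qquad B=1-2u-\frac{\zeta}{3}(2u-u^2),\qquad
\sigma^2=1-\frac{2\zeta u}{3}-\frac{2\zeta^2u^3}{3A}.\tag{3}$$

This solution is truncated at first order in $\zeta$, so the zeros of $A$ and $B$ differ by $O(\zeta^2)$ and condition 1 fails at the horizon. We treat Eq. (3) as it stands in Sec. IV B. If $\sigma$ is truncated instead of $B$, the solutions with any integer $n\ge2$ are admissible for small $\zeta$, since the conditions are open and hold in Schwarzschild spacetime.

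### B. Circular and homoclinic geodesics

Let $E$ and $L$ be the specific orbital energy and angular momentum. We write

$$\ell=L^{-2},\qquad v=Lu,\qquad \Gamma^2=1+v^2,\qquad d\chi=\sigma Lu^2\,d\tau,$$

and use a prime for $d/d\chi$. Geodesics obey

$$u'^2=W(u)=\ell E^2-(\ell+u^2)A.\tag{4}$$

A circular orbit at $u_0$ has $\ell=\ell_c(u_0)$ and $E^2=A(u_0)^2/Q(u_0)$. For these constants,

$$W_u=A_u\,[\ell_c(u)-\ell],\qquad \frac{dW(0)}{du_0}=[A(u_0)-1]\frac{d\ell}{du_0}.\tag{5}$$

The function $\ell_c$ starts from zero with unit slope and ends at $-u_H^2$, so $u_*$ is its maximum. By Eq. (5), $W(0)=\ell(E^2-1)$ decreases from zero until $u_0=u_*$ and then increases. It is positive at the photon sphere, where $\ell=0$. It therefore vanishes at one intermediate value $u_m$, the marginally bound orbit.

Equation (5) and Rolle's theorem allow $W$ at most three zeros in $[0,u_H]$, counted with multiplicity. For $0\le u_0\le u_m$ we have $W(0)\le0\le W(u_H)$, and there are exactly three: the double zero $u_0$ and a further zero $u_a$. As $u_0$ runs from $0$ to $u_m$, the zero $u_a$ runs from $u_H$ to $0$. Thus all three zeros stay in the closed exterior.

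For $u_*<u_0<u_m$ we have $0<u_a<u_*$. There is then a bound homoclinic geodesic $u(\chi)$, with $u(0)=u_a$ and $u(\pm\infty)=u_0$. We define the positive rates

$$\lambda=\sqrt{W_{uu}(u_0)/2},\qquad \nu=\sqrt{Q(u_0)}=E/\Gamma^2(u_0).\tag{6}$$

### C. Equations of motion and the aligned spin

We use the MPD equations with the Tulczyjew–Dixon condition,

$$f^a\equiv\frac{DP^a}{d\tau}=-\frac12R^a{}_{bcd}\dot x^bS^{cd},\qquad
\frac{DS^{ab}}{d\tau}=2P^{[a}\dot x^{b]},\qquad S^{ab}P_b=0.\tag{7}$$

Momentum and spin are taken per unit mass. The spin vector is $S^a=s\,n^a$, where $s$ is constant and $n$ is a unit vector orthogonal to $P$. Equation (7) implies $\dot x=P+O(s^2)$ and $Dn/d\tau=(n\cdot f)P$. The equations for $(x,P,n)$ are analytic in $s$ near $s=0$, where they describe parallel transport along a geodesic.

Let $e_t,e_r$ be the static unit vectors, $e_\varphi$ the direction of the tangential momentum, and $e_3=e_r\times e_\varphi$. Following Refs. [6,16], we use the frame

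$$\begin{aligned}
T&=\cosh\alpha\,e_t+\sinh\alpha\,e_r, & P&=\Gamma T+v e_\varphi,\\
e_1&=\sinh\alpha\,e_t+\cosh\alpha\,e_r, & e_2&=vT+\Gamma e_\varphi .
\end{aligned}\tag{8}$$

For $s\neq0$, the quantities $L=rv$ and $E=\sqrt A\,\Gamma\cosh\alpha$ vary at order $s$. To leading order, $\sqrt A\,\Gamma\sinh\alpha=-Lu'$. The exactly conserved energy and magnitude of the total angular momentum are

$$\mathcal E=E+\tfrac12\sigma A_r\,vS_3,\qquad J=L+\sigma ES_3+O(s^2).\tag{9}$$

At $s=0$, both $P$ and $e_3$ are parallel transported, and

$$e_2\cdot\frac{De_1}{d\tau}=\frac{v\sqrt B\cosh\alpha}{r\Gamma}.$$

Hence $n_3$ is constant, and the angle $\vartheta=\arg(n_1+in_2)$ obeys

$$\vartheta'=-E/\Gamma^2.\tag{10}$$

The independent curvature components are

$$\begin{aligned}
k_1&=R_{\hat t\hat r\hat t\hat r}=\tfrac12\sigma(\sigma A_r)_r, &
k_2&=R_{\hat t\hat\theta\hat t\hat\theta}=-\tfrac12\sigma^2u^3A_u,\\
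k_3&=R_{\hat r\hat\theta\hat r\hat\theta}=\tfrac12u^3B_u, &
k_4&=R_{\hat\theta\hat\phi\hat\theta\hat\phi}=u^2(1-B).
\end{aligned}\tag{11}$$

They satisfy $k_2+k_4=u^2(1-\sigma^2Q)$ and $N\equiv k_2+k_3=u^3A\sigma\sigma_u$. Projecting the force with $S^{ij}=\epsilon_{ijk}S_k$ gives, to first order in spin,

$$\begin{aligned}
f_2&=\Gamma N\sinh\alpha\cosh\alpha\,S_3,\\
f_3&=\Gamma v\,(k_2+k_4+N\sinh^2\alpha)S_1-\Gamma N\sinh\alpha\cosh\alpha\,S_2 .
\end{aligned}\tag{12}$$

Every metric (1) has the Killing–Yano tensor $Y=r\,e^3\wedge e^\varphi$. Consider Rüdiger's quantity $K=Y_{ab}S^aP^b=LS_3$ [17]. In $\dot K$, the term containing $DS/d\tau$ vanishes. The term containing $\nabla Y$ is $O(s^3)$, because $\nabla Y$ is totally antisymmetric. Therefore

$$\dot K=r\Gamma(S_3f_2-S_2f_3)+O(s^3),$$

and Eq. (12) gives

$$K'=-\left[\Gamma^2(\sigma^{-1}-\sigma Q)+L^2uu'\sigma'\right]S_1S_2-E\sigma'(s^2-S_1^2)+O(s^3).$$

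The part independent of $\vartheta$ is a total derivative at this order. We absorb it by defining $\mathcal K=Ln_3+\tfrac12sE\sigma(1+n_3^2)$, which obeys

$$\mathcal K'=\frac s2(1-n_3^2)\,\mathrm{Im}\!\left(Fe^{2i\vartheta}\right)+O(s^2),\tag{13}$$

$$F=-\Gamma^2(\sigma^{-1}-\sigma Q)-\sigma_uu'\,(L^2uu'-iE).\tag{14}$$

## III. Analytic diagnostics

This section requires only that $A$ and $\sigma$ be analytic and positive on the radial range of the homoclinic geodesic.

### A. Splitting of the separatrix

Along that geodesic, choose $\vartheta(0)=0$ and put $G(\chi)=Fe^{2i\vartheta}$. At either end, $G$ approaches a multiple of $e^{-2i\nu\chi}$ exponentially fast. The Melnikov amplitude is

$$\mathcal M=\lim_{X\to\infty}\left[\int_{-X}^{X}G\,d\chi+\frac{G(X)-G(-X)}{2i\nu}\right].\tag{15}$$

It is real, since $G(-\chi)=\overline{G(\chi)}$.

We call the motion *chaotic* if the flow, reduced by the isometries at fixed $\mathcal E$ and $J$, has a hyperbolic periodic orbit with a transverse homoclinic orbit. By the Smale–Birkhoff theorem [18], the flow then contains a horseshoe and has positive topological entropy. The orbits in the horseshoe have positive Lyapunov exponents and neither plunge nor escape.

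**Proposition 1.** *Take a bound homoclinic geodesic with constants $E_h,L$ and $\mathcal M\ne0$, and fix $\beta\in(-1,1)$. For all sufficiently small $s>0$, the full equations (7) are chaotic at*

$$J=L,\qquad \mathcal E=E_h-s\,\sigma(u_0)Lu_0^2\nu^2\beta.\tag{16}$$

*On the apocenter section, the unstable and stable manifolds of the periodic orbit are separated by*

$$\mathcal K^{\rm u}-\mathcal K^{\rm s}=\frac s2(1-\beta^2)\,\mathcal M\sin2\vartheta+O(s^2).\tag{17}$$

The choice $\beta=0$ gives the energy used in Ref. [10].

*Proof.* After reduction by time translations and rotations, the state is given by $u$, the radial momentum, $L$, and $(n_1,n_2,n_3)\in S^2$. Fixing $J$ eliminates $L$ through Eq. (9). At $s=0$, the circular orbit times $S^2$ is an invariant sphere. The flow on it is a rigid rotation, and its normal exponents are $\pm\lambda$.

We use the persistence theorem for compact normally hyperbolic manifolds [19]. Since the tangential growth rates vanish, the sphere, its stable and unstable manifolds, and their asymptotic phase maps persist with any prescribed finite smoothness, jointly in $s$.

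The geodesic energy is stationary on the unperturbed sphere, and $\partial E/\partial L=ALu^2/E$. On the perturbed sphere, Eq. (9) therefore gives

$$\mathcal E=E_h-s\,\sigma(u_0)Lu_0^2\nu^2n_3+O(s^2).$$

Apply the implicit function theorem to $(\mathcal E-E_h)/s$. The level (16) cuts the sphere in a circle $\gamma_s$ that tends smoothly to $n_3=\beta$. Since $\vartheta'=-\nu+O(s)$, this circle is a periodic orbit. For $s\ne0$ it is hyperbolic within the three-dimensional energy level.

On the section of zero radial momentum near $u_a$, we have $\partial\mathcal E/\partial u\ne0$. Thus $(\mathcal K,\vartheta)$ are coordinates there at fixed energy. The invariant manifolds of $\gamma_s$ first meet the section in graphs $\mathcal K^{\rm u,s}(\vartheta;s)$. These coincide at $s=0$, so $D=(\mathcal K^{\rm u}-\mathcal K^{\rm s})/s$ extends smoothly to $s=0$.

Write Eq. (13) as $\mathcal K'=s\,h_s$. If a point $z$ of the unstable graph has asymptotic phase $z_-\in\gamma_s$, then

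$$\mathcal K(z)-\mathcal K(z_-)=s\int_{-\infty}^0\left[h_s(z(\chi))-h_s(z_-(\chi))\right]d\chi .$$

The integral converges uniformly in $s$, and the stable graph has the analogous formula. On $\gamma_s$ itself, Eq. (13) integrates to

$$\mathcal K=\text{const}-\frac s2(1-\beta^2)\,\mathrm{Im}\frac{Fe^{2i\vartheta}}{2i\nu}+O(s^2).$$

Combining these three relations gives $D|_{s=0}=\frac12(1-\beta^2)\,\mathrm{Im}(\mathcal Me^{2i\vartheta})$. The last relation supplies the boundary terms in Eq. (15). The zeros of $D|_{s=0}$ are simple, so they persist as transverse intersections for small $s$. ∎

### B. Contour representation

The integral (15) is oscillatory and has no evident sign, so we replace it by a closed contour integral.

Let $\mathcal C$ be a loop in the complex $u$ plane around $u_0$ and $u_a$. We require that it enclose no other zero of $W$ and no singularity of $A$ or $\sigma^{\pm1}$, and that it avoid the zeros of $\Gamma^2$. The function $u'=\sqrt W$ changes sign after one turn, so it is single valued on the doubled loop $2\mathcal C$.

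The form $d\vartheta=-E\,du/(\Gamma^2u')$ is odd under exchange of the two sheets. Its integral over $2\mathcal C$ therefore vanishes, and it has a unique odd primitive $\hat\vartheta$. We set

$$Z=e^{2i\hat\vartheta},\qquad
I=\frac12\oint_{2\mathcal C}FZ\,\frac{du}{u'}=\oint_{\mathcal C}[FZ]_{\rm odd}\,\frac{du}{u'},\tag{18}$$

where the odd part is half the difference between the sheets. This definition also applies when the circular orbit is stable.

**Proposition 2.** *Up to sign, $I$ is unchanged by deformations of $\mathcal C$. For a homoclinic geodesic,*

$$|\mathcal M|=\frac{|I|}{\sinh(2\pi\nu/\lambda)}.\tag{19}$$

*Proof.* We first check that the zeros of $\Gamma^2$ can be crossed. At such a point Eq. (4) gives $L^2uu'=\pm iE$, while

$$\frac{dZ}{Z}=-\frac{iE}{L^2uu'}\,\frac{d\Gamma^2}{\Gamma^2}.$$

Thus $Z$ has a simple pole for the upper sign and a simple zero for the lower. At the pole both terms of $F$ vanish, so $FZ$ is holomorphic. The product of the values of $Z$ on the two sheets is one, which fixes $Z$ up to sign. This proves the first statement.

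Now shrink $\mathcal C$ onto $[u_a,u_0]$, keeping a small circle around $u_0$. The doubled loop follows the geodesic from $\chi=-X$ to $X$, circles $u_0$, returns along the geodesic, and circles $u_0$ again. For one orientation, the residues at $u_0$ show that the first circle shifts $\chi$ by $2\pi i/\lambda$ and multiplies $Z$ by $m=e^{4\pi\nu/\lambda}$. The second circle undoes both changes.

So $Z=Ce^{2i\vartheta(\chi)}$ on the first passage and $Z=mCe^{2i\vartheta(\chi)}$ on the second. Sheet exchange pairs $\chi$ on the first with $-\chi$ on the second, which gives $mC^2=1$. The two passages contribute $C(1-m)\int_{-X}^XG\,d\chi$. The circles contribute $C(1-m)[G(X)-G(-X)]/(2i\nu)+o(1)$. Letting $X\to\infty$ gives $2I=\pm C(1-m)\mathcal M$, which is Eq. (19). ∎

## IV. Persistence of chaos

### A. General static black holes

**Theorem 1.** *In every admissible background, $\mathcal M\neq0$ for all but finitely many angular momenta between the ISCO and marginally bound values. At each of the remaining angular momenta, the motion is chaotic for all sufficiently small nonzero spins.*

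*Proof.* By Sec. II B, for every $u_0\in[0,u_m]$ we may take $\mathcal C$ to be a thin loop around $[0,u_H]$. By Rouché's theorem, the same loop serves for nearby $u_0$. Separating $F$ into its even and odd parts gives

$$I=\oint_{\mathcal C}\left[iF_{\rm e}\sin2\hat\vartheta\,\frac{du}{u'}+iE\cos2\hat\vartheta\,d\sigma\right],\qquad
F_{\rm e}=-\Gamma^2(\sigma^{-1}-\sigma Q)-L^2u\sigma_uW .\tag{20}$$

On the loop, $\ell F_{\rm e}$ and $\hat\vartheta/\ell$ are analytic in $u_0$. This remains true at $u_0=0$, where $\ell=0$. Hence $I^2$ is analytic on the closed interval $[0,u_m]$, and it suffices to show that $I(0)\ne0$.

At $u_0=0$ we have $E=1$ and $u'=iu\sqrt A$. Moreover,

$$\ell F_{\rm e}\to-\frac{k_4-k_3}{\sigma},\qquad
\frac{\hat\vartheta}{\ell}\to\vartheta_1,\qquad d\vartheta_1=\frac{i\,du}{u^3\sqrt A}.$$

The second term of Eq. (20) becomes exact and drops out, leaving

$$I(0)=-2\oint_{\mathcal C}\frac{(k_4-k_3)\,\vartheta_1}{u\sqrt B}\,du.$$

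We collapse the loop onto $[0,u_H]$. The small circle at $u=0$ contributes nothing, since $k_4-k_3=O(u^3)$ and $\vartheta_1=O(u^{-2})$. The circle at $u_H$ contributes nothing either, since the singularity there is an inverse square root.

The expansion $A^{-1/2}=1+u+\frac12(3-A_2)u^2+\dots$ shows that $\vartheta_1$ changes by $-\pi(3-A_2)$ on passing around $u=0$, while $\sqrt B$ is unchanged. The two edges cancel apart from this jump:

$$I(0)=\pm2\pi(3-A_2)\,\Sigma,\qquad \Sigma=\int_0^{u_H}\frac{k_4-k_3}{u\sqrt B}\,du.\tag{21}$$

Finally, we insert Eq. (11) and integrate by parts, using $B(u_H)=0$:

$$\Sigma=\int_0^{u_H}\left[\frac{u(1-B)}{\sqrt B}-u^2(\sqrt B)_u\right]du=\int_0^{u_H}\frac{u\,(1+B)}{\sqrt B}\,du>0.\tag{22}$$

Thus $I^2$ has finitely many zeros in $[0,u_m]$. Propositions 1 and 2 complete the proof. ∎

### B. The nonlocal black hole

For the NLG metric we can exclude exceptional angular momenta and determine the size of the splitting.

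**Theorem 2.** *For the metric (3), every $0\le\zeta\le0.1$, and every bound homoclinic geodesic,*

$$|\mathcal M|=\frac{12\pi}{5}\,\frac{E\,\mathcal R}{\sinh(2\pi\nu/\lambda)},\qquad 0.94<\mathcal R<1.05,\tag{23}$$

*where*

$$\nu^2=1-3u_0-2\zeta u_0^2,\qquad \lambda^2=6u_0-1+\zeta(6u_0^2+\ell),\qquad \mathcal R=1-\frac{\zeta}{7}+O(\zeta^2).$$

*In particular, the motion near each of these geodesics is chaotic for all sufficiently small nonzero spins.*

*Proof.* We take $\zeta>0$, since $\zeta=0$ follows by continuity.

*Parameter ranges.* Here $\ell_c=uQ/(1+\zeta u)$, and its derivative has the sign of $1-6u-9\zeta u^2-4\zeta^2u^3$. Condition 2 therefore holds with $u_*\le1/6$. Section II B involves only $A$ and so applies. We also have

$$1-E^2=\frac{u_0\,[1-u_0(2+\zeta u_0)^2]}{Q(u_0)}.$$

This gives $u_0<1/4$ and $1-E^2\le1/[16Q(1/4)]$. Together with $\ell_c(1/4)<\ell\le u_0(1-3u_0)$, we obtain

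$$0<u_a<\tfrac16,\qquad u_0<\tfrac14,\qquad \tfrac1{18}<\ell\le\tfrac1{12},\qquad 0.73<E^2<1.\tag{24}$$

The radial polynomial is

$$W=\ell(E^2-1)+2\ell u+(\zeta\ell-1)u^2+2u^3+\zeta u^4=(u-u_0)^2(u-u_a)(b+\zeta u),\tag{25}$$

with $b=2+\zeta(2u_0+u_a)\in[2,2.07]$.

*Decomposition.* Put $y=\Gamma e^{i\hat\vartheta}$. Equations (4) and (10) give

$$y'=\frac{L^2uu'-iE}{\Gamma^2}\,y,\qquad y''=-Qy.$$

It follows that $FZ=\sigma y'^2-y^2/\sigma-(\sigma yy')'$, and the last term does not contribute to $I$.

Inside the unit disk, $\sigma^{\pm1}$ is singular only on the short cut $[u_B,u_A]$ joining the zeros of $B$ and $A$ near $1/2$. We expand the contour to $|u|=1$ and write $I=I_1+I_2+I_3$. Here $I_1$ is the integral over the circle with $\sigma^{\pm1}$ replaced by $1\mp\zeta u/3$. The remainder on the circle is $I_2$, and the contribution of the cut is $I_3$.

*The main term.* Two integrations by parts reduce the integrand of $I_1$ to $w\,y^2$, where

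$$w=\Big(1-\frac{\zeta u}{3}\Big)Q-\frac{\zeta u''}{6}-1-\frac{\zeta u}{3}
=-\frac{\zeta\ell}{6}-\Big(3+\frac\zeta2+\frac{\zeta^2\ell}{6}\Big)u-\frac{3\zeta}{2}u^2+\frac{\zeta^2}{3}u^3 .$$

Outside the circle, the only poles on the two-sheeted surface lie over $r=0$. To compute their residues, set $r=\zeta x$, $\eta=\zeta^2\ell$, and $\epsilon=E\eta\sqrt\zeta$, and define

$$\begin{aligned}
\Pi(x)&=1+2x+(\eta-\zeta)x^2+2\eta x^3+(E^2-1)\eta\zeta x^4\\
&=(1-\zeta u_0x)^2(1-\zeta u_ax)(1+bx),\\
\Theta(x)&=\int_{-1/b}^x\frac{\xi^2\,d\xi}{(1+\eta\xi^2)\sqrt{\Pi(\xi)}} .
\end{aligned}$$

On the two sheets, $d\chi=\pm\sqrt{\zeta/\Pi}\,dx$ and $\hat\vartheta=\mp\epsilon\Theta$. Adding the two residues gives, for a suitable orientation,

$$I_1=-\frac{2\pi E}{\epsilon}\operatorname*{Res}_{x=0}\left\{\left[\frac1{3x^5}-\frac3{2x^4}-\frac{18+3\zeta+\eta}{6x^3}-\frac{\eta}{6x^2}\right]\frac{1+\eta x^2}{\sqrt\Pi}\,\sin2\epsilon\Theta\right\}.$$

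The required expansions are $\Theta=\Theta_0+x^3/3-x^4/4+O(x^5)$ and

$$\begin{aligned}
\frac{1+\eta x^2}{\sqrt\Pi}={}&1-x+\frac{3+\zeta+\eta}{2}x^2-\frac{5+3\zeta+\eta}{2}x^3\\
&+\frac{35+30\zeta+3\zeta^2+6\eta+(2-4E^2)\eta\zeta-\eta^2}{8}x^4+O(x^5).
\end{aligned}$$

They yield $I_1=(12\pi/5)E\,\mathcal R_1$, with

$$\mathcal R_1=\frac53\left[\frac{25}{36}\cos2\epsilon\Theta_0-C_1\frac{\sin2\epsilon\Theta_0}{2\epsilon}\right],\tag{26}$$

$$24C_1=17+30\zeta-3\zeta^2-14\eta-(6+4E^2)\eta\zeta-3\eta^2 .$$

By Eq. (24), $17\le24C_1\le20$ and $\epsilon<3\times10^{-4}$. In the integrand of $\Theta_0$, the factor multiplying $\xi^2(1+b\xi)^{-1/2}$ lies between $1/1.02$ and $1$. Without that factor the integral equals $16/(15b^3)$. Hence $0.117<\Theta_0\le2/15$, and

$$0.97<\mathcal R_1<1.02.\tag{27}$$

To first order, $\Theta_0=2/15-4\zeta/35$, so $\mathcal R_1=1-\zeta/7+O(\zeta^2)$.

*The remainder on the circle.* On $|u|=1$ we have $|A|\ge0.9$. Equation (3) then gives $|\sigma^2-(1-\zeta u/3)^2|<0.852\,\zeta^2$. Consequently,

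$$|\sigma-1+\zeta u/3|<0.45\,\zeta^2,\qquad |\sigma^{-1}-1-\zeta u/3|<0.6\,\zeta^2.$$

Equations (24) and (25) also give $0.94<|u'|<1.84$ and $11/12\le\ell|\Gamma^2|\le13/12$.

We compute $\hat\vartheta$ along the straight segment in the $r$ plane that starts at the branch point $r=-\zeta/b$:

$$\begin{aligned}
|\hat\vartheta|&\le E\ell\int\frac{|r|^2\,|dr|}{|1+\ell r^2|\,|1-u_0r|\,|1-u_ar|^{1/2}\,|\zeta+br|^{1/2}}\\
&\le E\ell\cdot\frac{12}{11}\cdot\frac43\sqrt{\frac65}\sqrt{\frac{1.05}{2}}\int_0^1\frac{(0.05+0.95\xi)^2}{\sqrt\xi}\,d\xi<0.496\,E\ell .
\end{aligned}$$

Thus $|\sin2\hat\vartheta|<E\ell$ and $|\cos2\hat\vartheta|<1.004$. The odd parts are

$$[y^2]_{\rm odd}=i\Gamma^2\sin2\hat\vartheta,\qquad
[y'^2]_{\rm odd}=\frac{i}{\Gamma^2}\left[(L^4u^2u'^2-E^2)\sin2\hat\vartheta-2EL^2uu'\cos2\hat\vartheta\right].$$

After division by $u'$, their moduli are below $1.16E$ and $4.21E$, respectively. Therefore

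$$|I_2|<2\pi E\,\zeta^2\,(4.21\times0.45+1.16\times0.6)<5.2\,\pi E\zeta^2.\tag{28}$$

*The cut.* On $[0,1/2]$, both $-A_u$ and $-B_u$ lie in $[2,2.1]$. Since $u_A<1/2$ and $B(u_A)=-2\zeta^2u_A^3/3$, the cut has length $\delta\le\zeta^2/24$. On it, $|\sigma|^2$ is within a factor $1.05$ of $(u-u_B)/(u_A-u)$. Hence $\int|\sigma|^{\pm1}du<1.025\,\pi\delta/2$.

The phase $\hat\vartheta$ is real on the cut, because the radial velocity is real for $-\zeta/b<r<1/u_0$. Thus $|y|^2=\Gamma^2<5.5$ there. From $L^2u'^2=E^2-A\Gamma^2$ and $0\le A\le2.1\delta$, we also get $|y'|^2\le E^2<1$ and $|u'|>0.2$. Adding both edges,

$$|I_3|<1.025\,\pi\delta\,\frac{6.5}{0.2}<1.7\,\pi E\zeta^2.\tag{29}$$

Equations (28) and (29) give $|\mathcal R-\mathcal R_1|<2.9\,\zeta^2<0.03$. Together with Eqs. (19) and (27), this proves the theorem. ∎

### C. Comparison with the finite-time scan

Reference [10] uses $J=3.8$ and $\mathcal E=E_h$. Substituting $L=3.8$ into Eq. (23) gives the following values.

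| $\zeta$ | $u_0$ | $E_h$ | $2\pi\nu/\lambda$ | $\lvert\mathcal M\rvert$ |
|---|---|---|---|---|
| $0$ | $0.23518$ | $0.97604$ | $5.318$ | $0.0722$ |
| $0.1$ | $0.22509$ | $0.97124$ | $5.658$ | $0.0511\,\mathcal R$ |

It follows that

$$0.66<\frac{|\mathcal M|_{\zeta=0.1}}{|\mathcal M|_{\zeta=0}}<0.75.\tag{30}$$

The deformation does weaken the splitting, in the direction seen numerically. Most of the decrease comes from the hyperbolic sine. At fixed $J$, the deformation brings the unstable circular orbit closer to the ISCO and so increases $\nu/\lambda$.

This does not contradict the absence of chaotic survivors in the scan. A horseshoe has measure zero, and an orbit that follows it for a while and then plunges is left out of the reported fraction. The vanishing of that fraction therefore does not mark a transition to regular dynamics, at least in the small-spin regime.

### D. Spin-induced quadrupole

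A real body has a quadrupole at the same order $s^2$. We use the standard coupling to the Riemann tensor, with coefficient $\kappa$ equal to one for a Kerr black hole [8]. In the rest frame it adds the torque $\kappa\,\mathbf S\times(\mathsf E\,\mathbf S)$, where $\mathsf E_{ij}=R(e_i,P,e_j,P)$. Its corrections to the force and velocity affect $\dot K$ only at order $s^3$.

We allow any smooth completion at higher orders that respects the isometries and conserves $\mathcal E$, $J$, $s$, and a mass equal to $|P|+O(s^2)$. The proof of Proposition 1 uses only these properties.

**Theorem 3.** *In an admissible background with Einstein tensor $G_{ab}$, the conclusion of Theorem 1 holds for such a body whenever*

$$(1-\kappa)\,\Sigma+\kappa\,\Delta\ne0,\qquad
\Delta=\int_{r_H}^\infty\left(G_{\hat\theta\hat\theta}-G_{\hat r\hat r}\right)\frac{dr}{r\sqrt B}.\tag{31}$$

*In particular, it holds for every $\kappa$ with at most one exception.*

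*Proof.* In the frame (8),

$$\mathsf E_{11}-\mathsf E_{22}-2i\mathsf E_{12}=\Gamma^2(k_1-k_2)+N(v\cosh\alpha+i\sinh\alpha)^2 .$$

The torque adds $\kappa L(\mathbf S\times\mathsf E\,\mathbf S)_3$ to $\dot K$. This replaces $F$ by $F+\kappa F_1$, where

$$F_1=-\frac{\Gamma^2(k_1-k_2)}{\sigma u^2}-\frac{L^2u\sigma_u\,(Eu-iu')^2}{\Gamma^2}.$$

At a pole of $Z$ we have $Eu-iu'=0$. Thus $F_1Z$ is holomorphic at the zeros of $\Gamma^2$, and Proposition 2 still holds.

As $u_0\to0$, the even part of $\ell F_1$ tends to $-(k_1-k_2)/\sigma$. The odd part of $F_1$ contributes the exact form $2i\,d\sigma$. Equation (21) therefore holds with $k_4-k_3$ replaced by $k_4-k_3+\kappa(k_1-k_2)$, which is again $O(u^3)$. Since $G_{\hat\theta\hat\theta}-G_{\hat r\hat r}=k_1-k_2-k_3+k_4$,

$$I(0)=\pm2\pi(3-A_2)\left[(1-\kappa)\Sigma+\kappa\Delta\right].$$

The bracket is affine in $\kappa$ and positive at $\kappa=0$. ∎

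In Schwarzschild spacetime $F_1=-F$, so the splitting vanishes at this order for $\kappa=1$, in agreement with Refs. [7,8]. For a body with the Kerr quadrupole, chaos at order $s^2$ therefore distinguishes every admissible background with $\Delta\ne0$ from Schwarzschild. An example is a weakly charged Reissner–Nordström black hole, for which $G_{\hat\theta\hat\theta}-G_{\hat r\hat r}=2q^2/r^4$.

For NLG with $n=2$, the anisotropy is $\zeta u^3(3-7u)/3$ to first order, and its integral $\Delta$ vanishes at that order. The criterion thus does not decide the case $\kappa=1$ within the accuracy of the solution.

## V. Conclusions

Spin-induced chaos survives the nonlocal deformation throughout $0\le\zeta\le0.1$, near every bound homoclinic geodesic. Equation (23) gives its leading amplitude with a proven error bound. At the deformation and angular momentum for which the finite-time scan found no chaotic survivor, at least 66% of the Schwarzschild splitting remains.

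The persistence is not special to NLG. Because the integral (22) is positive for any $B$, no admissible black hole makes the pole–dipole motion regular. With a spin-induced quadrupole, each background allows at most one exceptional value of $\kappa$.

The theorems hold below a spin threshold that depends on the orbit and that we have not computed. They therefore do not by themselves certify a particular value such as $s=10^{-4}$. They also do not give the measure of the chaotic region or the time an orbit stays in it. Open problems include backgrounds with several marginally stable orbits or with $A_2=3$, the Kerr quadrupole in NLG, and the effect of radiation reaction on any waveform signature.
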